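\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Arborescences and monotone paths on 3-polytopes]
{Short proofs of extremal bounds for arborescences and monotone paths on 3-polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A generic linear functional orients the graph of a convex polytope. For 3-dimensional polytopes with $n$ vertices, Athanasiadis, De Loera and Zhang bounded the number of arborescences, the number of monotone paths and the diameter of the flip graph of monotone paths.

This paper gives short, self-contained proofs of their two main theorems, using no topology beyond Euler's formula and the Jordan curve theorem. The method also shows that the maximum diameter is $\lceil (n-2)^2/4\rceil$ for $n\ge5$ and that the minimum diameter is $\lfloor (n+5)/4\rfloor$. This answers a question and proves a conjecture of the same authors.
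\end{abstract}

\maketitle

\section{Introduction and results}
\label{sec:intro}

Let $P$ be a 3-dimensional convex polytope and let $f$ be a linear functional which is \emph{generic}, that is, constant on no edge of $P$. Directing each edge towards its endpoint with the larger value of $f$ gives an acyclic digraph $\omega(P,f)$ with one source and one sink. A \emph{monotone path} is a directed path from the source to the sink. An \emph{arborescence} is a spanning subgraph in which exactly one directed path leads from each vertex to the sink. We write $\mu(P,f)$ and $\tau(P,f)$ for the numbers of monotone paths and of arborescences, respectively.

The boundary of a facet $F$ consists of two directed paths with the same endpoints. If a monotone path contains one of them, substituting the other is called a \emph{flip} across $F$. The \emph{flip graph} $G(P,f)$ has the monotone paths as nodes and the flips as edges. These objects arise in the study of the simplex method and of fiber polytopes; see \cite{ADZ,AER}.

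The next two statements are the main results of Athanasiadis, De Loera and Zhang \cite[Theorems~1.1 and~1.2]{ADZ}. The stacked polytope $X(n)$ and the other extremal examples are described, with their functionals, in Section~\ref{sec:special}. The Tribonacci numbers are given by $T_0=T_1=1$, $T_2=2$ and $T_k=T_{k-1}+T_{k-2}+T_{k-3}$.

\begin{theorem}\label{thm:count}
If $P$ is a 3-polytope with $n\ge4$ vertices and $f$ is generic, then
\begin{align}
2(n-1) &\ \le\ \tau(P,f)\ \le\ 2\cdot3^{n-3}, \label{eq:tau}\\
\lceil n/2\rceil+2 &\ \le\ \mu(P,f)\ \le\ T_{n-1}. \label{eq:mu}
\end{align}
Both upper bounds are attained by $X(n)$, and pyramids attain the lower bound in \eqref{eq:tau}. The lower bound in \eqref{eq:mu} is attained by prisms for even $n$ (by the tetrahedron for $n=4$) and by wedges of polygons over a vertex for odd $n$. Thus prisms also minimize $\mu$ among simple 3-polytopes with $n$ vertices. If $P$ is simple and has $m$ facets, then
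\[ \tau(P,f)=3\cdot2^{(n-2)/2}=3\cdot2^{m-3}. \]
\end{theorem}

\begin{theorem}\label{thm:diam}
For $n\ge4$, the maximum of $\diam G(P,f)$ over all 3-polytopes $P$ with $n$ vertices and all generic $f$ satisfies
\[ \left\lceil \frac{(n-2)^2}{4}\right\rceil\ \le\ \max\diam G(P,f)\ \le\ (n-2)\left\lfloor\frac{n-1}{2}\right\rfloor . \]
\end{theorem}

Our purpose is to give simpler proofs of both theorems. The proof of Theorem~\ref{thm:diam} extends to yield the exact extreme values. Part (a) below answers \cite[Question~5.6]{ADZ} and part (b) proves \cite[Conjecture~6.1]{ADZ}. Neither part is needed for Theorems~\ref{thm:count} and~\ref{thm:diam}.

\begin{theorem}\label{thm:exact}
Let $P$ range over the 3-polytopes with $n\ge4$ vertices and $f$ over the generic functionals.
\begin{enumerate}
\item[(a)] The maximum of $\diam G(P,f)$ is $\lceil (n-2)^2/4\rceil$ for $n\ge5$, and is $2$ for $n=4$.
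\item[(b)] The minimum of $\diam G(P,f)$ is $\lfloor (n+5)/4\rfloor$. For even $n$ it is attained by a simple polytope.
\end{enumerate}
\end{theorem}

The main simplification concerns the diameter. The upper bound is obtained in \cite{ADZ} by presenting $G(P,f)$ as an inverse limit of graphs of fibers of $f$, following \cite{AER}, then distinguishing three cases for the topology of the fibers and patching together walks on them. Here one extremal argument (Lemma~\ref{lem:flip}) replaces all of this. For the lower bound, an explicit weight on the arcs of $X(n)$ replaces the analysis of flip sequences and its three congruence cases. For Theorem~\ref{thm:count} we keep the general plan of \cite{ADZ}, but the inverse limits, the summation by parts, the iterated smoothing of products and the $h$-vectors are no longer needed.

Several ingredients are not new. From \cite{ADZ} come the extremal examples, the product formula for $\tau$, the path-counting identity of Lemma~\ref{lem:last} together with its inductive use, and the idea of splitting two paths into cycles and sweeping the smaller side of each. Our proof of that identity describes a path by its arcs outside a fixed tree, a device familiar from \cite{Epp}. Golumbic and Perl \cite{GP} had earlier maximized the number of paths in acyclic digraphs with $n$ vertices and certain numbers of arcs, among them $3n-6$.

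Integer potentials on faces are a standard tool for planar flows and orientations \cite{Fel,KNK,Pro}. Reversing the arcs of a monotone path gives an orientation whose outdegrees do not depend on the path. In this way our Proposition~\ref{prop:dist} is a variant of the formula of Zhang, Qian and Zhang \cite{ZQZ} for the distance between such orientations on the sphere, where flips are allowed in one direction only. We use none of these results without proof.

Section~\ref{sec:pre} fixes notation and treats the examples, including the lower bound of Theorem~\ref{thm:diam}. Theorem~\ref{thm:count} is proved in Sections~\ref{sec:arbo} and~\ref{sec:paths}, and Theorems~\ref{thm:diam} and~\ref{thm:exact} in Section~\ref{sec:diam}. Section~\ref{sec:concl} summarizes the results.

\section{Preliminaries}
\label{sec:pre}

Throughout, $P$ has $n$ vertices, $E$ edges and $m$ facets. We label the vertices by $[n]=\{1,\dots,n\}$ so that $i<j$ for every arc $(i,j)$, and write $d_i$ for the outdegree of $i$. Since $1$ is the only source and $n$ the only sink, every vertex and every arc lies on a monotone path. Every vertex has degree at least three. Euler's formula gives $m=E-n+2$, and shows that a simple plane graph with $k\ge3$ vertices has at most $3k-6$ edges and at most $2k-4$ faces. See \cite{Zie} for background on polytopes. We also use the elementary identity
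\begin{equation}\label{eq:abs}
\sum_{j=1}^k|k+1-2j|=\lfloor k^2/2\rfloor .
\end{equation}

\subsection{The extremal polytopes}
\label{sec:special}

Consider a \emph{pyramid} over an $(n-1)$-gon, with $f$ minimized at the apex. The apex has outdegree $n-1$, the lowest vertex of the base has outdegree $2$, and all other vertices but the sink have outdegree $1$.

Next let $Q$ be a $k$-gon and let $g$ be a generic functional on $Q$ with minimum value $0$. Consider the \emph{prism} $Q\times[0,1]$ and the \emph{wedge} $\{(x,z):x\in Q,\ 0\le z\le g(x)\}$, both with $f(x,z)=g(x)+z$. They have $n=2k$ and $n=2k-1$ vertices, respectively. Each digraph consists of two copies of the oriented polygon $Q$, joined by upward arcs between corresponding vertices; in the wedge, the arc between the two sources is contracted. A monotone path therefore amounts to one of the two monotone paths on $Q$, together with a vertex of that path at which to change copies. In both cases this gives
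\begin{equation}\label{eq:prism}
\mu(P,f)=k+2=\lceil n/2\rceil+2 .
\end{equation}

The polytope $X(n)$ has the facets
\[ \{1,2,3\},\quad \{n-2,n-1,n\},\quad \{i,i+1,i+3\},\quad \{i,i+2,i+3\}\qquad(1\le i\le n-3), \]
and its arcs are the pairs $(i,j)$ with $1\le j-i\le3$. To construct it, start with a tetrahedron $X(4)$. Given $X(n)$, prolong the edge $(n-3,n)$ slightly past $n$. The point reached has a larger value of $f$ than $n$. It lies beyond the facet $\{n-2,n-1,n\}$, in the planes of the two facets containing that edge, and beneath all other facets. Perturb it so that it lies beneath those two facets as well, call it $n+1$, and take the convex hull to get $X(n+1)$.

The outdegrees in $X(n)$ are $3,\dots,3,2,1,0$. Classifying paths by their last arc shows that there are $T_{i-1}$ directed paths from $1$ to $i$.

\begin{lemma}\label{lem:stack}
The flip graph of $X(n)$ has diameter at least $\lceil (n-2)^2/4\rceil$.
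\end{lemma}

\begin{proof}
Put $N=n-2$. Give weight $0$ to the arcs $(i,i+1)$ and weight $N-|n+1-i-j|$ to every other arc $(i,j)$. A flip changes the total weight of a path by at most $1$. Indeed, the arcs $(1,3)$ and $(n-2,n)$ have weight $1$, which takes care of the first two facets listed above. A flip across any other facet trades $(i,i+3)$ for an arc of weight $0$ and one of $(i,i+2)$, $(i+1,i+3)$, so the sum of the endpoints of the weighted arc changes by $1$.

Consider the paths $(1,3,5,\dots)$ and $(1,2,4,6,\dots)$, each completed by the arc $(n-1,n)$ if necessary. Apart from arcs of weight $0$, they use between them each arc $(j,j+2)$ exactly once. By \eqref{eq:abs} their weights add up to
\[ \sum_{j=1}^N\bigl(N-|N+1-2j|\bigr)\ \ge\ N^2/2 . \]
So one of them is at least $N^2/4$ flips away from the path $(1,2,\dots,n)$, which has weight $0$.
\end{proof}

\subsection{Flips and functions on facets}
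\label{sec:facets}

Seen from outside $P$, every arc $e$ has a facet $\ell(e)$ on its left and a facet $r(e)$ on its right. For an integer-valued function $h$ on the facets, set
\[ \partial h(e)=h(r(e))-h(\ell(e)),\qquad \|h\|=\sum_F|h(F)| . \]
We identify a path with the indicator function of its set of arcs, and write $\one_B$ for the indicator function of a facet, or set of facets, $B$. The two directed paths which bound a facet $F$ are $L_F=\{e:r(e)=F\}$ and $R_F=\{e:\ell(e)=F\}$, and $\partial\one_F=L_F-R_F$. Hence every flip adds some $\pm\partial\one_F$ to a path. If a monotone path $\gamma$ contains $L_F$, then its flip across $F$ is $\gamma-\partial\one_F$.

\section{On the number of arborescences}
\label{sec:arbo}

Since $\omega(P,f)$ is acyclic, an arborescence is simply a choice of one outgoing arc at each vertex $i<n$. Thus
\[ \tau(P,f)=d_1d_2\cdots d_{n-1}. \]
This equals $2(n-1)$ for the pyramid and $2\cdot3^{n-3}$ for $X(n)$.

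If $P$ is simple, then $d_1=3$ and $d_i\in\{1,2\}$ for $1<i<n$. The outdegrees sum to $E=3n/2$, so the number of twos is $E-n-1=(n-2)/2=m-3$. This proves the last formula of Theorem~\ref{thm:count}.

\begin{proof}[Proof of \eqref{eq:tau}]
We have $d_{n-1}=1$, $d_{n-2}\le2$ and $E\le3n-6$. So the $n-2$ numbers $d_1,\dots,d_{n-3},\frac32d_{n-2}$ have sum at most $3(n-2)$. By the inequality of arithmetic and geometric means, their product $\frac32\tau(P,f)$ is at most $3^{n-2}$. This is the upper bound.

For the lower bound, let $k$ be the number of vertices of outdegree $1$. Each of them has indegree at least $2$, the sink has indegree at least $3$, and only the source has indegree $0$. Summing indegrees gives $E\ge n+1+k$. Hence the outdegrees larger than $1$ have sum $E-k\ge n+1$. One of them is $a=d_1$, with $3\le a\le n-1$, so the others have sum $b\ge2$. A product of integers larger than $1$ is at least their sum, and therefore
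\[ \tau(P,f)\ge ab=(a-2)(b-2)+2(a+b-2)\ge2(n-1). \qedhere \]
\end{proof}

\section{On the number of monotone paths}
\label{sec:paths}

Let $D$ be a simple digraph on $[n]$ whose arcs go from smaller to larger labels and in which every vertex lies on a directed path from $1$ to $n$. Let $\mu_i$ be the number of directed paths from $1$ to $i$. Mark one outgoing arc at each vertex $i<n$, and list the tails of the unmarked arcs, with repetitions, as $t_1\ge t_2\ge\dots\ge t_q$.

\begin{lemma}\label{lem:last}
We have $\mu_n=1+\mu_{t_1}+\dots+\mu_{t_q}$.
\end{lemma}

\begin{proof}
From each vertex, exactly one path of marked arcs leads to $n$. So one path from $1$ to $n$ has no unmarked arc, and $\mu_t$ paths have a given arc with tail $t$ as their last unmarked arc.
\end{proof}

For $D=\omega(P,f)$ we have $q=E-n+1$ and $E\ge3n/2$. As every $\mu_i\ge1$, we get
\begin{equation}\label{eq:lower}
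\mu(P,f)\ \ge\ E-n+2\ =\ m\ \ge\ \lceil n/2\rceil+2 .
\end{equation}
Equality holds for prisms and wedges by \eqref{eq:prism}, and for the tetrahedron, which has $T_3=4$ monotone paths. Since $X(n)$ has $T_{n-1}$ monotone paths, the next statement completes the proof of Theorem~\ref{thm:count}.

\begin{proposition}\label{prop:trib}
In an acyclic orientation of a simple planar graph with $n$ vertices, there are at most $T_{n-1}$ directed paths from one given vertex to another.
\end{proposition}

\begin{proof}
We use induction on $n$, the cases $n\le3$ being clear. A vertex on none of the paths can be deleted, since the sequence $(T_k)$ is nondecreasing. So we may assume that the digraph is a $D$ as above and that we are counting paths from $1$ to $n$. By induction, $\mu_i\le T_{i-1}$ for $i<n$.

No unmarked arc has tail $n-1$. For $i\le n-2$, the arcs with tail at least $i$ form a planar graph on the vertices $i,\dots,n$, and $n-i$ of them are marked. So at most $2(n-i)-3$ of them are unmarked. Hence $(t_1,\dots,t_q)$ is no longer than, and termwise at most, the sequence
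\[ (n-2,\ n-3,\ n-3,\ n-4,\ n-4,\ \dots,\ 1,\ 1). \]
This is the list of tails for $X(n)$, in which exactly $T_{i-1}$ paths lead from $1$ to $i$. Comparing the sums of Lemma~\ref{lem:last} for $D$ and for $X(n)$ term by term gives $\mu_n\le T_{n-1}$.
\end{proof}

\section{On the diameter of the flip graph}
\label{sec:diam}

We deduce Theorem~\ref{thm:diam} from the following formula, then prove the formula, and finally turn to Theorem~\ref{thm:exact}.

\begin{proposition}\label{prop:dist}
The distance in $G(P,f)$ between monotone paths $\gamma$ and $\delta$ is
\[ \dist(\gamma,\delta)=\min\{\|h\|:\ \partial h=\gamma-\delta\}. \]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:diam}]
The lower bound is Lemma~\ref{lem:stack}. For the upper bound, take monotone paths $\gamma$ and $\delta$. Between two consecutive common vertices, they either share an arc or form a cycle. Let $C_1,\dots,C_\nu$ be these cycles in increasing order, and let $a_i$ and $b_i$ be the lowest and highest vertex of $C_i$. Then
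\begin{equation}\label{eq:gaps}
a_i+2\le b_i\quad(1\le i\le\nu),\qquad b_i\le a_{i+1}\quad(1\le i<\nu),
\end{equation}
so $\nu\le\lfloor(n-1)/2\rfloor$.

The cycle $C_i$ splits the facets into two sets. Let $B_i$ be a smaller one, so that $w_i:=|B_i|\le m/2\le n-2$. It lies to the right of one of the two directed paths forming $C_i$ and to the left of the other. Hence $\pm\partial\one_{B_i}$ agrees with $\gamma-\delta$ on $C_i$ and vanishes elsewhere. With suitable signs we get $\gamma-\delta=\partial\bigl(\sum_i\pm\one_{B_i}\bigr)$, and Proposition~\ref{prop:dist} yields
\begin{equation}\label{eq:sum}
\dist(\gamma,\delta)\le w_1+\dots+w_\nu .
\end{equation}
The right-hand side is at most $(n-2)\lfloor(n-1)/2\rfloor$.
\end{proof}

\begin{lemma}\label{lem:flip}
If $\gamma$ and $\delta$ are monotone paths and $\gamma-\delta=\partial h$, then $h$ attains its maximum at some facet $F$ with $L_F\subseteq\gamma$.
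\end{lemma}

\begin{proof}
Suppose not. Then every facet $F$ maximizing $h$ has an arc $e\in L_F$ which is not in $\gamma$. Since $h(F)-h(\ell(e))=-\delta(e)\le0$, the facet $\ell(e)$ also maximizes $h$. Step from $F$ to $\ell(e)$ across $e$, and repeat until a facet recurs. This produces a simple closed curve on the boundary of $P$ which avoids $\gamma$ and meets the graph only by crossing arcs from their right to their left.

All the crossed arcs therefore point from the same side $U$ of the curve to the other side $U'$, and no directed path leads from $U'$ to $U$. Each crossed arc lies on a monotone path, so the source is in $U$ and the sink is in $U'$. But then $\gamma$ meets the curve, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dist}]
We show by induction on $\|h\|$ that $\partial h=\gamma-\delta$ implies $\dist(\gamma,\delta)\le\|h\|$. If $h=0$, then $\gamma=\delta$. Otherwise we may assume $\max h>0$, after replacing $(\gamma,\delta,h)$ by $(\delta,\gamma,-h)$ if necessary. Flip $\gamma$ across the facet $F$ of Lemma~\ref{lem:flip}. The new path $\gamma'$ satisfies $\gamma'-\delta=\partial(h-\one_F)$, and $\|h-\one_F\|=\|h\|-1$. This completes the induction.

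Conversely, adding the terms $\pm\one_F$ along a sequence of $k$ flips between $\gamma$ and $\delta$ gives a function $h$ with $\partial h=\gamma-\delta$ and $\|h\|\le k$.
\end{proof}

Theorems~\ref{thm:count} and~\ref{thm:diam} are now proved. To get the exact maximum, we observe that a cycle near the source or the sink has few facets on one side.

\begin{proof}[Proof of Theorem~\ref{thm:exact}(a)]
The flip graph of a tetrahedron is a $4$-cycle, so let $n\ge5$ and put $N=n-2$. By Lemma~\ref{lem:stack} and \eqref{eq:sum}, it suffices to show that $W:=w_1+\dots+w_\nu\le\lceil N^2/4\rceil$. We claim that
\begin{equation}\label{eq:ends}
w_i\le2b_i-5\qquad\text{and}\qquad w_i\le2(n-a_i)-3 .
\end{equation}
If $b_i=n$, the first inequality follows from $w_i\le n-2$. Otherwise, every vertex above $b_i$ reaches the sink by a directed path which avoids $C_i$, so all these vertices lie on one side of $C_i$. The other side, together with $C_i$, carries a plane graph with at most $b_i$ vertices. This graph has at most $2b_i-4$ faces, and all but one of them are the facets on that side. The first inequality follows, and the second is obtained by replacing $f$ with $-f$.

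For $i<j$ we have $a_j-b_i\ge2(j-i-1)$ by \eqref{eq:gaps}. So \eqref{eq:ends} gives
\begin{equation}\label{eq:pair}
w_i+w_j\ \le\ 2n-8-2(a_j-b_i)\ \le\ 2N-4(j-i).
\end{equation}
Since also $w_i\le N$, we have $w_i+w_j\le2N-4|j-i|$ for all $i,j$. Taking $j=\nu+1-i$, summing over $i$ and using \eqref{eq:abs}, we obtain
\[ W\ \le\ \nu N-2\lfloor\nu^2/2\rfloor\ \le\ \nu(N-\nu)+1\ \le\ \lfloor N^2/4\rfloor+1 . \]
This is the required bound if $N$ is odd.

Suppose that $N$ is even and $W=N^2/4+1$. Then equality holds throughout, so $\nu=N/2$ is odd, and $\nu\ge3$ because $N\ge4$. Let $c=(\nu+1)/2$. Equality for $i=j=c$ says that $w_c=N$. Equality in \eqref{eq:pair} for the pair $(c-1,c+1)$ says that $a_{c+1}-b_{c-1}=2$, whence $b_c-a_c=2$. The two bounds on $w_c$ in \eqref{eq:ends} are then odd numbers with sum $2N$. One of them is less than $N$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}(b)]
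Fix a monotone path $\gamma_0$ and let $h_0$ be the constant function $1$, so that $\partial h_0=0$. Apply Lemma~\ref{lem:flip} repeatedly with $\delta=\gamma_0$, each time flipping across the facet found and lowering the function by $1$ there. We obtain a walk $\gamma_0,\gamma_1,\dots,\gamma_m=\gamma_0$ with $\gamma_j-\gamma_0=\partial h_j$, where $h_0\ge h_1\ge\dots\ge h_m$ and $h_j$ is the indicator function of a set of $m-j$ facets.

Only constant functions satisfy $\partial h=0$. So for $i<j$, the solutions of $\partial h=\gamma_i-\gamma_j$ differ by constants from $h_i-h_j$, the indicator function of a set of $j-i$ facets. Proposition~\ref{prop:dist} now gives
\[ \dist(\gamma_i,\gamma_j)=\min\{j-i,\ m-(j-i)\}. \]
Thus the walk is a cycle of length $m$, and by \eqref{eq:lower},
\[ \diam G(P,f)\ \ge\ \lfloor m/2\rfloor\ \ge\ \lfloor(n+5)/4\rfloor . \]
For tetrahedra, prisms and wedges, equality holds throughout \eqref{eq:lower}. The cycle then passes through every node of $G(P,f)$, so the diameter is exactly $\lfloor(n+5)/4\rfloor$. Tetrahedra and prisms are simple.
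\end{proof}

\section{Conclusions}
\label{sec:concl}

The table collects the extreme values over all 3-polytopes with $n\ge5$ vertices. All three maxima are attained by $X(n)$.

\medskip
\begin{center}
\begin{tabular}{l|c|c}
\hline
 & minimum & maximum\\ \hline
number of arborescences & $2(n-1)$ & $2\cdot3^{n-3}$\\
number of monotone paths & $\lceil n/2\rceil+2$ & $T_{n-1}$\\
diameter of the flip graph & $\lfloor(n+5)/4\rfloor$ & $\lceil(n-2)^2/4\rceil$\\ \hline
\end{tabular}
\end{center}
\medskip

We have not addressed the maximum number of monotone paths on simple 3-polytopes, for which see \cite[Conjecture~4.6]{ADZ} and \cite{CG}, or the statements of \cite{ADZ} in dimensions four and higher. Lemma~\ref{lem:flip} depends on every edge lying in exactly two 2-faces, so diameters in those dimensions call for a different argument.

\end{document}
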